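\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\k}{\kappa}
\renewcommand{\l}{\lambda}
\renewcommand{\o}{\omega}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\metr}{\mathscr{M}_\lambda}
\newcommand{\Bs}{\mathcal{B}^{\mathrm{seq}}}
\newcommand{\Bf}{\mathcal{B}^{\mathrm{fin}}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Nb}{\boldsymbol{N}}
\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\Sg}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\Pg}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\Dg}[1]{\boldsymbol{\Delta}^0_{#1}}
\newcommand{\llim}[1]{#1\text{-}\!\lim}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\conc}{{}^\smallfrown}
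\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Sequential limits and generalized Baire classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\l$ be uncountable with $2^{<\l}=\l$. We determine how far the Lebesgue--Hausdorff--Banach theorem extends to $\l^+$-Borel functions when Baire classes are defined by one unrestricted pointwise limit at each level.
\begin{enumerate}
\item For limits along the finite subsets of $\l$, Baire class $\xi$ equals $\Sg{\xi+1}$-measurability at every level, whether $\l$ is regular or singular.
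\item For sequential limits and regular $\l$, the same holds precisely at the levels which are not limit ordinals of cofinality less than $\l$, provided that the range is dense in a spherically complete space. This condition on the range is also necessary.
\item For singular $\l$, sequential limits give the equality at no positive level, yet they generate all $\l^+$-Borel functions.
\end{enumerate}
This answers the three questions posed by Motto Ros and Pitton.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Lebesgue, Hausdorff, and Banach, a function $f\colon X\to Y$ between separable metrizable spaces, with $X$ zero-dimensional or $Y=\RR$, is of Baire class $\xi$ exactly when it is $\Sg{\xi+1}$-measurable \cite[Theorems 24.3 and 24.10]{Kec}. We study this theorem in generalized descriptive set theory \cite{FHK,AMRS,DMR,ACMRP,Pit}. Fix an uncountable cardinal $\l$ with $2^{<\l}=\l$, let $\mu=\cof(\l)$, and let $\metr$ be the class of nonempty $\mu$-metrizable spaces of weight at most $\l$. From now on, ``Borel'' and the symbols $\Sg\xi,\Pg\xi,\Dg\xi$ refer to the $\l^+$-Borel hierarchy, and $\M_\xi(X,Y)$ is the set of $\Sg\xi$-measurable functions from $X$ to $Y$. An ordinal $\xi<\l^+$ is \textbf{short} if it is a limit ordinal with $\cof(\xi)<\l$.

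Every family $\D$ of directed sets gives a Baire hierarchy. Class $0$ consists of the continuous functions, and class $\xi>0$ consists of the pointwise $D$-limits, for $D\in\D$, of functions of lower classes. We write $\Bs_\xi$ for these classes when $\D$ is the set of infinite regular cardinals $\k\le\l$ (\textbf{sequential limits}). We write $\Bf_\xi$ when the only member of $\D$ is $\Fin_\l=([\l]^{<\o},\subseteq)$.

The sequential hierarchy was introduced for regular $\l$ by Nobrega, who stated that $\Bs_\xi=\M_{\xi+1}$ for all $\xi$ when $Y=\pre\l\l$ \cite[Theorem 4.12]{Nob}. Motto Ros and Pitton \cite{MRP} observed that this fails at $\xi=\o$, and proposed other classes $\mathcal B_\xi$. For regular $\l$ they use $\l$-limits at the levels which are not short. At a short level $\xi$ they use a $\Fin_\l$-limit of $\cof(\xi)$-limits, where the inner limits must stabilize along a covering by $\Sg\xi$-sets.

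\begin{theorem}[{Motto Ros--Pitton \cite[Theorem 1.4]{MRP}}]\label{thm:MRP}
If $\l$ is regular, $X,Y\in\metr$, and $Y$ is spherically complete, then $\mathcal B_\xi(X,Y)=\M_{\xi+1}(X,Y)$ for all $\xi<\l^+$.
\end{theorem}

They have versions for other ranges and for singular $\l$, which use the restricted double limit at every limit level and assume $\dim X=\dim Y=0$ if $\mu=\o$. In \cite[Section 8]{MRP} they ask whether single limits can do the job, and whether sequential limits generate the Borel functions at all.

Our first result removes the double limit, the definability condition, and all assumptions on $Y$.

\begin{theorem}\label{thm:A}
Let $X,Y\in\metr$. If $\mu=\o$, assume that $\dim X=0$ or $Y=\RR$. Then $\Bf_\xi(X,Y)=\M_{\xi+1}(X,Y)$ for all $\xi<\l^+$.
\end{theorem}

Our main result decides the sequential version for every cardinal, level, and range. For regular $\l$, call $\xi$ \textbf{critical} if either $\cof(\xi)=\l$ or $\xi$ is the successor of a short ordinal. Call $Y$ \textbf{spherically completable} if it is homeomorphic to a dense subspace of a spherically complete space in $\metr$.

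\begin{theorem}\label{thm:B}
Let $Y\in\metr$ have at least two points, and let $1\le\xi<\l^+$. Then $\Bs_\xi(X,Y)=\M_{\xi+1}(X,Y)$ for all $X\in\metr$ if and only if
\begin{enumerate}
\item $\l$ is regular,
\item $\xi$ is not short, and
\item if $\xi$ is critical, then $Y$ is spherically completable.
\end{enumerate}
When the equality fails, it fails for some $X\subseteq\pre\l2$.
\end{theorem}

Thus Nobrega's statement is true at all levels except the short ones. In particular, the sequential hierarchy catches up immediately after each failure. The reason is that for regular $\l$, short $\xi$, and spherically completable $Y$,
\[
\llim{\l}\bigl(\llim{\cof(\xi)}\M_{<\xi}(X,Y)\bigr)=\M_{\xi+2}(X,Y).
\]
It was asked in \cite{MRP} whether the left-hand side contains at least $\M_{\xi+1}(X,Y)$. We also obtain that spherical completability is the optimal hypothesis in Theorem~\ref{thm:MRP} (Corollary~\ref{cor:optimal}).

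Finally, we characterize the families of limits that generate the Borel functions. This sharpens \cite[Theorems 1.3, 4.5, and 4.8]{MRP}, and shows that sequential limits suffice even when $\l$ is singular. Here $\le_T$ denotes Tukey reducibility.

\begin{theorem}\label{thm:C}
For a family $\D$ of directed sets of size at most $\l$, the following are equivalent:
\begin{enumerate}
\item for all $X,Y\in\metr$, with $\dim X=0$ if $\mu=\o$, the closure under $\D$-limits of the continuous functions from $X$ to $Y$ is the class of Borel functions;
\item this holds for $X=\pre\l2$ and $Y=2$;
\item for every infinite regular $\k\le\l$ there is $D\in\D$ with $\k\le_T D$.
\end{enumerate}
\end{theorem}

Besides the techniques of \cite{MRP}, the proof of Theorem~\ref{thm:B} adapts three ideas from computability theory: true stages \cite{Mon,DGHT}, jump inversion \cite{Fri,Mac}, and locking sequences \cite{BB}.

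\section{Preliminaries}

We work in $\mathsf{ZFC}$. Our assumption gives $\l^{<\l}=\l$ if $\l$ is regular, and makes $\l$ a strong limit if it is singular.

\subsection{Spaces and trees}
Spaces of sequences carry the bounded topology, with basic open sets $\Nb_s=\{x\mid s\subseteq x\}$. For a subset $Y$ of such a space, $\tr_Y$ is the tree of proper initial segments of elements of $Y$. For each $t\in\tr_Y$ we fix $y_t\in Y\cap\Nb_t$, and similarly $z_s\in Z\cap \Nb_s$ for $s\in\tr_Z$. Given nodes $(t_\b)_{\b<\l}$ and a point $y$, we write $t_\b\to y$ if each proper initial segment of $y$ is an initial segment of $t_\b$ for all large $\b$.

If $\mu>\o$ or $\dim X=0$, then $X\in\metr$ embeds into $\pre\mu\l$, so it has a clopen basis of size at most $\l$. Suppose that $\l$ is regular. Then every $X\in\metr$ embeds into $\pre\l2$, and intersections of fewer than $\l$ open sets are open. Up to homeomorphism, the spherically complete spaces are the closed sets $Y\subseteq\pre\l\l$ such that $\tr_Y$ is ${<}\l$-closed, i.e.\ closed under unions of chains of length less than $\l$. (See \cite{AMRS} and \cite[Theorems 2.1 and 2.3]{MRP}.) Since $\tr_Y=\tr_{\cl(Y)}$, a space is spherically completable if and only if it is homeomorphic to some $Y\subseteq\pre\l\l$ with $\tr_Y$ ${<}\l$-closed. The discrete space $\l$ is an example.

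\subsection{Borel sets}
Let $\Pg0$ be the class of clopen sets. A subscript ${<}\xi$ denotes the union of the classes below $\xi$. We use the following facts; see \cite[Section 2.4, Lemma 3.5, and Theorem 3.6]{MRP}, \cite{ACMRP}, and, for $\mu=\o$, \cite[Chapter 4]{DMR}.

\begin{fact}\label{fact}
Let $X\in\metr$ and $1\le\xi<\l^+$.
\begin{enumerate}
\item $\Sg\xi$ and $\Pg\xi$ are closed under finite unions and intersections. On a subspace, they consist of the traces of the corresponding subsets of $X$.
\item Unions and intersections of fewer than $\l$ sets from $\Sg\xi\cup\Pg\xi$ are in $\Dg{\xi+1}$. If $\l$ is regular, then $\Dg{\xi+1}$ is itself closed under unions and intersections of fewer than $\l$ sets.
\item If $\xi>1$ or $X\subseteq\pre\mu\l$, then any two disjoint $\Pg\xi$-sets are separated by a $\Dg\xi$-set.
\item If $X\subseteq\pre\l2$, there is $U\in\Pg\xi(\pre\l2\times X)$ whose vertical sections are all the $\Pg\xi$-subsets of $X$. The Borel hierarchy on $\pre\l2$ does not collapse.
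\end{enumerate}
\end{fact}

Let $\xi$ be a limit ordinal, and let $(\xi_i)_{i<\cof(\xi)}$ be an increasing sequence of positive ordinals cofinal in it. Grouping terms by rank, we can write each $\Sg\xi$-set as $\bigcup_{i<\cof(\xi)}B_i$ with $B_i\in\Sg{\xi_i+1}$. We will also use that a function with at most $\l$ values and with fibers in $\Sg\eta$ belongs to $\M_\eta$.

\subsection{Limits}
We write $\llim D\mathcal F$ for the set of pointwise $D$-limits of functions from $\mathcal F$. For a regular cardinal $\k$, the relation $\k\le_T D$ \cite{Tuk} means that there is $r\colon D\to\k$ such that, for each $i<\k$, we have $r(d)\ge i$ for all large $d$. In that case every $\k$-limit is a $D$-limit. Distinct infinite regular cardinals are $\le_T$-incomparable. The second part of the next lemma extends \cite[Proposition 4.6]{MRP}.

\begin{lemma}\label{lem:upper}
Let $X,Y\in\metr$, $1\le\xi<\l^+$, and $|D|\le\l$.
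\begin{enumerate}
\item $\llim D\M_\xi(X,Y)\subseteq\M_{\xi+1}(X,Y)$. Hence $\Bs_\xi$ and $\Bf_\xi$ are contained in $\M_{\xi+1}$.
\item If $\xi$ is limit and $\cof(\xi)\not\le_T D$, then $\M_{<\xi}(X,Y)$ is closed under $D$-limits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\lim_d f_d$. If $U$ is open, then $f^{-1}(U)=\bigcup_V\bigcup_d\bigcap_{d'\ge d}f_{d'}^{-1}(\cl V)$, where $V$ ranges over the basic open sets with $\cl V\subseteq U$. This gives (1). For (2), choose $r\colon D\to\cof(\xi)$ with $f_d\in\M_{\xi_{r(d)}}$. For some $i$, the set $\{d\mid r(d)<i\}$ is cofinal in $D$. Applying (1) to this subnet, we get $f\in\M_{\xi_i+1}$.
\end{proof}

\section{Factorizations through the generalized Cantor space}

Given a sequence $(A_j)_{j<\l}$ of subsets of $X$, define $J\colon X\to\pre\l2$ by $J(x)(j)=1\iff x\in A_j$, and let $Z=J(X)$. The following is a form of the usual change of topology.

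\begin{lemma}\label{lem:factor}
Let $X,Y\in\metr$, $f\colon X\to Y$, and $1\le\xi<\l^+$. In each of the following cases there are sets $A_j\in\boldsymbol\Gamma(X)$ and $g\in\M_n(Z,Y)$ with $f=g\circ J$:
\begin{enumerate}
\item $f\in\M_{\xi+1}$, $\boldsymbol\Gamma=\Pg\xi$, and $n=1$;
\item $\l$ is regular, $f\in\M_{\xi+1}$, $\boldsymbol\Gamma=\Pg{<\xi}$, and $n=2$;
\item $\xi$ is short, $f\in\M_{\xi+n}$, $\boldsymbol\Gamma=\Pg{<\xi}$, and $n\in\{1,2\}$.
\end{enumerate}
If $\l$ is regular, such a $g$ exists for every $\l$-sequence listing at least these sets $A_j$.
\end{lemma}

\begin{proof}
Fix a basis of $Y$ of size at most $\l$. It suffices to make $f^{-1}(U)$ the $J$-preimage of a $\Sg n$-set for each basic $U$: then $f$ is constant on the fibers of $J$, and the induced map $g$ is $\Sg n$-measurable.

In case (1), write each $f^{-1}(U)$ as a $\l$-union of $\Pg\xi$-sets, and list all these sets. In case (2), write it as a $\l$-union of complements of $\l$-unions of $\Pg{<\xi}$-sets, and list the latter.

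In case (3), write $f^{-1}(U)$ as a $\l$-union of $\Pg\xi$-sets if $n=1$, and as a $\l$-union of complements of such unions if $n=2$. Let $(P_\g)_{\g<\l}$ list the $\Pg\xi$-sets used. With $\k=\cof(\xi)$, write $P_\g=\bigcap_{i<\k}A_{\k\cdot\g+i}$, where $A_j\in\Pg{<\xi}$. The indices used for $P_\g$ are bounded in $\l$, so $P_\g$ is the $J$-preimage of a clopen set. If $\l$ is regular, they are bounded in any other listing too.
\end{proof}

Note that if $\cof(\xi)=\l$ and all $A_j$ are in $\Pg{<\xi}$, then for each $\b<\l$ the ranks of the sets $A_j$, $j<\b$, are bounded below $\xi$. By Fact~\ref{fact}(2), in this situation
\begin{equation}\label{eq:bounded}
\text{every function of the form } x\mapsto G(J(x)\res\b)\text{ belongs to }\M_{<\xi}.\tag{$*$}
\end{equation}

The guessing procedure in the next lemma is essentially that of \cite[Proposition 5.6]{MRP}. The new point is part (2), where no completeness is assumed.

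\begin{lemma}\label{lem:guess}
Let $\l$ be regular, $Z\subseteq\pre\l2$, $Y\subseteq\pre\l\l$, and $g\in\M_2(Z,Y)$.
\begin{enumerate}
\item There is $\varphi\colon\tr_Z\to\pre{<\l}\l$ such that $\varphi(z\res\b)\to g(z)$ for all $z\in Z$.
\item $g$ is a $\l$-limit of functions $g_\a\colon Z\to Y$ with open fibers and at most $\l$ values.
\item If $\tr_Y$ is ${<}\l$-closed or $g$ is continuous, then there is $G\colon\pre{<\l}2\to Y$ such that $g(z)=\lim_{\b<\l}G(z\res\b)$ for all $z\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $i<\l$, cover $Z$ by relatively closed sets $F_{i,\g}$, $\g<\l$, such that $g(z)(i)$ has a constant value $v_{i,\g}$ on $F_{i,\g}$. For $i<\lh(s)$, put $\varphi(s)(i)=v_{i,\g}$, where $\g$ is least with $\Nb_s\cap F_{i,\g}\ne\emptyset$. Given $z$ and $i$, let $\g$ be least with $z\in F_{i,\g}$. By regularity, some $\Nb_{z\res m(i)}$ with $i<m(i)<\l$ misses all $F_{i,\g'}$ with $\g'<\g$. Then $\varphi(z\res\b)(i)=g(z)(i)$ for $\b\ge m(i)$. By regularity again, $\varphi(z\res\b)\to g(z)$.

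(2) If $\b$ is closed under the above function $m$, then $\varphi(z\res\b)=g(z)\res\b\in\tr_Y$. So we may put $g_\a(z)=y_{\varphi(z\res\b)}$ for the least $\b\ge\a$ such that $\varphi(z\res\b)\in\tr_Y$. This function is constant on $Z\cap\Nb_{z\res\b}$, and $g=\lim_\a g_\a$ by (1).

(3) Only the values on $\tr_Z$ matter. If $\tr_Y$ is ${<}\l$-closed, let $G(s)=y_t$ for the longest $t\subseteq\varphi(s)$ in $\tr_Y$. If $g$ is continuous, let $G(s)=g(z_s)$.
\end{proof}

\section{Generating the generalized Borel functions}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The implication (1) $\Rightarrow$ (2) is trivial. If (3) fails at $\k$, then $\M_{<\k}(\pre\l2,2)$ is closed under $\D$-limits by Lemma~\ref{lem:upper}(2), so (2) fails by Fact~\ref{fact}(4).

Assume (3). By Lemma~\ref{lem:upper}(1), it is enough to show that every Borel function belongs to the closure $\mathcal S(X,Y)$ of the continuous functions under sequential limits. This class is closed under $\a$-limits for all limit ordinals $\a\le\l$, as one can pass to a cofinal subsequence.

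If $f_0\in\mathcal S(X,Y_0)$, $f_1\in\mathcal S(X,Y_1)$, and $u\colon Y_0\times Y_1\to Y$ is continuous, then $u\circ(f_0,f_1)\in\mathcal S(X,Y)$. To see this, argue by induction on the class of $f_0$ for continuous $f_1$, and then by induction on the class of $f_1$. Hence the sets $A$ with $\chi_A\in\mathcal S(X,2)$ form an algebra containing the clopen sets. This algebra is closed under increasing unions of length at most $\l$. By induction on the length, it is closed under all unions of length at most $\l$. So it contains every Borel set.

Next let $h\colon X\to\l$ be Borel, with $\l$ discrete. For $\a\le\l$, put $h_\a(x)=h(x)$ if $h(x)<\a$, and $h_\a(x)=0$ otherwise. Then $h_0$ is constant, $h_{\a+1}$ is a continuous function of $h_\a$ and $\chi_{h^{-1}(\a)}$, and $h_\a=\lim_{\b<\a}h_\b$ for limit $\a$. Therefore $h=h_\l\in\mathcal S(X,\l)$.

Finally, by Lemma~\ref{lem:factor}(1), any Borel $f\colon X\to Y$ is of the form $g\circ J$, with $g$ continuous and all $A_j$ Borel. Then $f(x)=\lim_{\b<\l}g(z_{J(x)\res\b})$. Each term of this limit factors through a Borel map into a discrete space of size at most $\l$, so it lies in $\mathcal S(X,Y)$.
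\end{proof}

\section{Level-by-level analysis of limits along finite sets}

Theorem~\ref{thm:A} follows by induction on $\xi$ from the next result. For $X,Y\subseteq\pre\mu\l$, the first equality follows from \cite[Proposition 4.3]{MRP}.

\begin{theorem}\label{thm:fin}
Let $X,Y\in\metr$ and $1\le\xi<\l^+$. If $\xi=1$ and $\mu=\o$, assume that $\dim X=0$ or $Y=\RR$. Then $\M_{\xi+1}(X,Y)=\llim{\Fin_\l}\M_\xi(X,Y)$. If $\xi$ is a limit ordinal, then
\[
\M_{\xi+1}(X,Y)=\llim{\Fin_\l}\M_{<\xi}(X,Y).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper}(1), we only have to approximate a given $f\in\M_{\xi+1}(X,Y)$. We may index the approximations by the finite subsets of any set of size $\l$.

\emph{Case 1: $\xi$ is a successor or is short, and $X$ embeds into $\pre\mu\l$ if $\xi=1$.} Let $\mathcal A$ be the algebra $\Dg\xi(X)$ if $\xi$ is a successor, and the algebra $\Pg{<\xi}(X)$ if $\xi$ is short. We claim that $f=g\circ J$ with $g$ continuous, and that there are sets $P_{s,\g}$, for $s\in\tr_Z$ and $\g<\l$, such that:
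\begin{enumerate}[label={\upshape(\alph*)}]
\item $J^{-1}(\Nb_s)=\bigcup_{\g<\l}P_{s,\g}$;
\item if $s$ and $t$ are incomparable, then $P_{s,\g}$ and $P_{t,\delta}$ are separated by a set in $\mathcal A$.
\end{enumerate}
If $\xi$ is a successor, use Lemma~\ref{lem:factor}(1). By Fact~\ref{fact}(2) there are $P_{s,\g}\in\Pg\xi$ satisfying (a), and Fact~\ref{fact}(3) gives (b). If $\xi$ is short, use Lemma~\ref{lem:factor}(3) with $n=1$, and put $P_{s,\g}=J^{-1}(\Nb_s)$. Then (b) is witnessed by $A_j$ or its complement, for any $j$ with $s(j)\ne t(j)$.

Let $e\subseteq\tr_Z\times\l$ be finite. Intersecting finitely many separating sets, we obtain $Q_{s,\g}\in\mathcal A$, for $(s,\g)\in e$, such that $P_{s,\g}\subseteq Q_{s,\g}$, and $Q_{s,\g}\cap Q_{t,\delta}=\emptyset$ when $s,t$ are incomparable. For each $x$, the set
\[
\{\emptyset\}\cup\{s\mid x\in Q_{s,\g}\text{ for some }(s,\g)\in e\}
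\]
is a finite chain. Put $f_e(x)=g(z_t)$, where $t$ is its longest member. Then $f_e$ has finite range and fibers in $\mathcal A$, so it is in the required class. Given $s\subset J(x)$, choose $\g$ with $x\in P_{s,\g}$. For every $e$ containing $(s,\g)$, we have $f_e(x)\in g(Z\cap\Nb_s)$. Since $g$ is continuous, $f=\lim_e f_e$.

\emph{Case 2: $\cof(\xi)=\l$.} Then $\l$ is regular, and we may assume $Y\subseteq\pre\l\l$. Write $f=g\circ J$ by Lemma~\ref{lem:factor}(2), and let $\varphi$ be given by Lemma~\ref{lem:guess}(1). For a finite $e\subseteq\tr_Y\times\l$, let $\b_e$ be the supremum of its second coordinates. Put $f_e(x)=y_t$, where $t$ is the longest initial segment of $\varphi(J(x)\res\b_e)$ which is empty or is a first coordinate of an element of $e$. Then $f_e\in\M_{<\xi}$ by \eqref{eq:bounded}. Given $t\subset f(x)$, choose $\b$ such that $t\subseteq\varphi(J(x)\res\b')$ for all $\b'\ge\b$. Then $t\subset f_e(x)$ whenever $(t,\b)\in e$.

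\emph{Case 3: $\xi=1$, $\mu=\o$, and $Y=\RR$.} For $a\in\mathbb Q$, write $\{f>a\}=\bigcup_{\g<\l}P_{a,\g}$ and $\{f<a\}=\bigcup_{\g<\l}Q_{a,\g}$ as unions of closed sets. Given a finite $e\subseteq\mathbb Q\times\l$, take $m>0$ with $|a|<m$ for all $(a,\g)\in e$, and let
\begin{align*}
u(x)&=\max\bigl(\{-m\}\cup\{a\mid (a,\g)\in e,\ x\in P_{a,\g}\}\bigr),\\
v(x)&=\min\bigl(\{m\}\cup\{a\mid (a,\g)\in e,\ x\in Q_{a,\g}\}\bigr).
\end{align*}
Then $u$ is upper semicontinuous, $v$ is lower semicontinuous, and $u\le v$. As $X$ is metrizable, Hahn's insertion theorem gives a continuous $f_e$ with $u\le f_e\le v$. If $a<f(x)<b$ with $a,b$ rational, then $a\le f_e(x)\le b$ for all large $e$.
\end{proof}

\section{Level-by-level analysis of sequential limits}

\subsection{The regular case}
In this subsection $\l$ is regular.

\begin{definition}
Fix a clopen basis of $X\in\metr$ of size at most $\l$. A \textbf{presentation} is a sequence $(A_j)_{j<\l}$ of subsets of $X$, together with ranks $\rho(j)<\l^+$ and sets $I_j\subseteq\l$, such that $A_j$ is a basic set if $\rho(j)=0$, while if $\rho(j)>0$ then
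\[
A_j=X\setminus\bigcup\nolimits_{k\in I_j}A_k\qquad\text{and}\qquad\rho(k)<\rho(j)\text{ for all }k\in I_j.
\]
\end{definition}

By induction, $A_j\in\Pg{\rho(j)}$. If $\xi$ is limit, then any $\l$ sets from $\Pg{<\xi}$ occur in a presentation with all ranks below $\xi$, obtained by unfolding their definitions.

The next lemma is the key step. For a fixed point $x$, the stages at which a truncated presentation is correct up to a given rank form a club. The last such stage up to $\a$ can only decrease as the rank grows, and therefore it stabilizes.

\begin{lemma}\label{lem:true}
Let $\xi$ be short, $\k=\cof(\xi)$, and let $J$ be the map associated with a presentation with all ranks below $\xi$. There are maps $t_\a\colon X\to\l$ and $h_{\a,i}\colon X\to\pre{<\l}2$, for $\a<\l$ and $i<\k$, such that:
\begin{enumerate}
\item the fibers of $h_{\a,i}$ are in $\Dg{\xi_i+1}$;
\item for each $x$ and $\a$, we have $h_{\a,i}(x)=J(x)\res t_\a(x)$ for all large $i$;
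\item for each $x$, the sequence $(t_\a(x))_{\a<\l}$ is nondecreasing and unbounded in $\l$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\b<\l$, define $J_\b(x)\in\pre\b2$ by recursion on the rank of $j<\b$. If $\rho(j)=0$, let $J_\b(x)(j)=J(x)(j)$. Otherwise, let $J_\b(x)(j)=1$ if and only if $J_\b(x)(k)=0$ for all $k\in I_j\cap\b$. The value $J_\b(x)$ is determined by the membership of $x$ in fewer than $\l$ clopen sets. Hence $J_\b$ has clopen fibers.

Say that $\b$ is \emph{$i$-true for $x$} if, whenever $j<\b$, $0<\rho(j)\le\xi_i$, and $x\notin A_j$, there is $k\in I_j\cap\b$ with $x\in A_k$. Say that $\b$ is \emph{true for $x$} if it is $i$-true for all $i<\k$. If $\b$ is true for $x$, then induction on rank gives $J_\b(x)=J(x)\res\b$.

Let $C_i(x)$ be the set of ordinals which are $i$-true for $x$. These sets contain $0$, are closed in $\l$, and decrease with $i$. Their intersection is unbounded. Indeed, for each $j$ of positive rank with $x\notin A_j$, choose $k(j)\in I_j$ with $x\in A_{k(j)}$; every ordinal closed under $j\mapsto k(j)$ is true for $x$. Put
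\[
t_{\a,i}(x)=\max\bigl(C_i(x)\cap(\a+1)\bigr),\qquad h_{\a,i}(x)=J_{t_{\a,i}(x)}(x).
\]
For each $\b$, the set $\{x\mid\b\in C_i(x)\}$ is obtained from $\Pg{\xi_i}$-sets by complements and by unions and intersections of fewer than $\l$ sets. By Fact~\ref{fact}(2), the fibers of $t_{\a,i}$ are in $\Dg{\xi_i+1}$. This gives (1), since $h_{\a,i}(x)=s$ if and only if $t_{\a,i}(x)=\lh(s)$ and $J_{\lh(s)}(x)=s$.

The ordinals $t_{\a,i}(x)$ are nonincreasing in $i$, so they are eventually equal to some $t_\a(x)$. This ordinal lies in every $C_i(x)$, and it is the largest ordinal $\le\a$ which is true for $x$. Now (2) and (3) follow.
\end{proof}

\begin{theorem}\label{thm:double}
Let $\l$ be regular, $X,Y\in\metr$, and let $\xi$ be short. Then
\[
\M_{\xi+1}(X,Y)\subseteq\llim\l\bigl(\llim{\cof(\xi)}\M_{<\xi}(X,Y)\bigr)\subseteq\M_{\xi+2}(X,Y).
\]
If $Y$ is spherically completable, the second inclusion is an equality.
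\end{theorem}

\begin{proof}
The second inclusion follows from Lemma~\ref{lem:upper}(1). Assume $Y\subseteq\pre\l\l$, and suppose that either $f\in\M_{\xi+1}$, or $f\in\M_{\xi+2}$ and $\tr_Y$ is ${<}\l$-closed. By Lemma~\ref{lem:factor}(3), $f=g\circ J$, where $J$ comes from a presentation with ranks below $\xi$, and $g\in\M_1$ or $g\in\M_2$, respectively. In both cases Lemma~\ref{lem:guess}(3) provides $G$. With $h_{\a,i}$ as in Lemma~\ref{lem:true}, we have $G\circ h_{\a,i}\in\M_{<\xi}(X,Y)$ and
\[
\lim_{\a<\l}\ \lim_{i<\cof(\xi)}G(h_{\a,i}(x))=\lim_{\a<\l}G(J(x)\res t_\a(x))=g(J(x))=f(x).\qedhere
\]
\end{proof}

We can now prove that the conditions in Theorem~\ref{thm:B} are sufficient.

\begin{theorem}\label{thm:seq}
Let $\l$ be regular, $X,Y\in\metr$, and suppose that $\xi<\l^+$ is not short. If $\xi$ is critical, assume that $Y$ is spherically completable. Then $\Bs_\xi(X,Y)=\M_{\xi+1}(X,Y)$. Consequently, $\Bs_{<\eta}(X,Y)=\M_{<\eta}(X,Y)$ for every limit $\eta<\l^+$ and all $X,Y\in\metr$.
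\end{theorem}

\begin{proof}
We show $\M_{\xi+1}\subseteq\Bs_\xi$ by induction on $\xi$, for all spaces at once. The case $\xi=0$ is trivial. Ordinals of the form $\eta'+2$ are neither short nor critical, so the inductive hypothesis gives $\Bs_{<\eta}=\M_{<\eta}$ for all limit $\eta\le\xi$. Let $f\in\M_{\xi+1}(X,Y)$.

If $\cof(\xi)=\l$, then $f(x)=\lim_{\b<\l}G(J(x)\res\b)$ by Lemmas~\ref{lem:factor}(2) and~\ref{lem:guess}(3), and we conclude by \eqref{eq:bounded}. If $\xi=\eta+1$ with $\eta$ short, apply Theorem~\ref{thm:double} to $\eta$.

Finally, let $\xi=\eta+1$ with $\eta$ not short. By Lemma~\ref{lem:factor}(2), $f=g\circ J$ with $g\in\M_2$ and $A_j\in\Pg\eta$. The map $J$ is $\Sg{\eta+1}$-measurable. Let $g_\a$ be given by Lemma~\ref{lem:guess}(2). Then $g_\a\circ J=u_\a\circ h_\a$ for some $h_\a\in\M_{\eta+1}(X,\l)$ and $u_\a\colon\l\to Y$. The discrete space $\l$ is spherically completable, so $h_\a\in\Bs_\eta(X,\l)$ by the inductive hypothesis. Composition with the continuous map $u_\a$ preserves Baire classes. Hence $g_\a\circ J\in\Bs_\eta(X,Y)$, and $f\in\Bs_\xi(X,Y)$.
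\end{proof}

The short levels can be described as well.

\begin{proposition}\label{prop:short}
Let $\l$ be regular, $X,Y\in\metr$, let $\xi$ be short, and put $\k=\cof(\xi)$.
\begin{enumerate}
\item $f\in\Bs_\xi(X,Y)$ if and only if $X$ is covered by $\Pg\xi$-sets $P_i$, $i<\k$, such that $f$ agrees on each $P_i$ with some $g_i\in\M_{<\xi}(X,Y)$.
\item $\M_\xi(X,Y)$ is closed under $\l$-limits.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem~\ref{thm:seq} and Lemma~\ref{lem:upper}(2), $\Bs_\xi=\llim\k\M_{<\xi}$. A convergent $\k$-sequence in $Y$ is eventually constant, because sets of size less than $\l$ are closed. So if $f=\lim_{i<\k}g_i$, we can take $P_i=\{x\mid\forall j\ge i\ (g_j(x)=g_i(x))\}$.

Conversely, write $P_i=\bigcap_{k<\k}P_{i,k}$ with $P_{i,k}\in\Pg{<\xi}$. For $j<\k$, let $f_j(x)=g_i(x)$ for the least $i<j$ with $x\in\bigcap_{k<j}P_{i,k}$, and $f_j(x)=g_0(x)$ if there is no such $i$. Fewer than $\k$ sets and functions are involved, so $f_j\in\M_{<\xi}$. For large $j$, the index selected for $x$ is the least $i$ with $x\in P_i$. Hence $f=\lim_jf_j$.

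(2) Let $f=\lim_{\a<\l}f_\a$ with $f_\a\in\M_\xi$, and let $U\subseteq Y$ be clopen. Write $f_\a^{-1}(U)=\bigcup_{i<\k}B_{\a,i}$ with $B_{\a,i}\in\Sg{\xi_i+1}$. We have $f(x)\in U$ if and only if $f_\a(x)\in U$ for unboundedly many $\a$. Since $\k<\l$ and $\l$ is regular,
\[
f^{-1}(U)=\bigcup_{i<\k}\bigcap_{\b<\l}\bigcup_{\a\ge\b}B_{\a,i}\in\Sg\xi.\qedhere
\]
\end{proof}

\subsection{Short levels and the singular case}
We now drop the regularity assumption, and show that conditions (1) and (2) of Theorem~\ref{thm:B} are necessary.

\begin{proposition}\label{prop:diag}
Let $1\le\xi<\l^+$, and suppose that $\l$ is singular or $\xi$ is short. If $Y\in\metr$ has at least two points, then $\Bs_\xi(\pre\l2,Y)\ne\M_{\xi+1}(\pre\l2,Y)$.
\end{proposition}

\begin{proof}
Use G\"odel pairing to view $c\in\pre\l2$ as a sequence $(c_i)_{i<\l}$ of elements of $\pre\l2$; each map $c\mapsto c_i$ is continuous. Let $U$ be universal for $\Pg\xi(\pre\l2)$, and put
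\[
E=\{x\mid x=0^{(\nu)}\conc1\conc c\text{ for some }\nu<\l\text{ and }c,\text{ and }(c_i,x)\notin U\text{ for all }i<\nu\}.
\]
The clopen sets $\Nb_{0^{(\nu)}\conc1}$ partition the complement of a point. By Fact~\ref{fact}(2), $E$ meets each of them in a $\Dg{\xi+1}$-set. So $E\in\Dg{\xi+1}$. However, $E$ is not a union of $\nu<\l$ sets $P_i\in\Pg\xi$. Otherwise, choose $c$ with $U_{c_i}=P_i$ for $i<\nu$; then $0^{(\nu)}\conc1\conc c$ belongs to $E$ if and only if it does not.

Let $f\in\M_{\xi+1}$ take the value $y_1$ on $E$ and a different value $y_0$ elsewhere. Suppose that $f=\lim_{\a<\k}f_\a$, with $\k\le\l$ regular and $f_\a\in\Bs_{<\xi}\subseteq\M_\xi$. If $V$ is a closed neighborhood of $y_1$ omitting $y_0$, then $E=\bigcup_{\a<\k}\bigcap_{\b\ge\a}f_\b^{-1}(V)$. Hence $\k=\l$. So $\l$ is regular, $\xi$ is short, and $f_\a\in\M_{<\xi}$. Lemma~\ref{lem:upper}(2) now gives $E\in\Pg{<\xi}$, a contradiction.
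\end{proof}

In the singular case, no finite shift of the indices repairs the failure.

\begin{proposition}\label{prop:lag}
If $\l$ is singular, there are $X\subseteq\pre\mu\l$ and a discrete $Y\in\metr$ such that $\M_2(X,Y)\not\subseteq\Bs_{<\o}(X,Y)$.
\end{proposition}

\begin{proof}
Fix $n<\o$. Choose infinite regular cardinals $\k_0<\dots<\k_n<\l$ such that the spaces $X_m=\pre\mu{\k_m}$ satisfy $|X_m|<\k_{m+1}$. Let $\mathcal I_m$ be the $\k_m$-complete ideal generated by the discrete subspaces of $X_m$. It is proper. Indeed, given fewer than $\k_m$ discrete sets, construct $x$ so that $x(\a)\ne x'(\a)$ whenever one of them meets $\Nb_{x\res\a}$ exactly in $\{x'\}$. Then $x$ lies in none of them.

Let $X^n=\prod_{m\le n}X_m$ and $F\subseteq\{0,\dots,n\}$. Call $A\subseteq X^n$ \emph{$F$-large} if some section of $A$, obtained by fixing the coordinates outside $F$, is positive for the Fubini product of the $\mathcal I_m$, $m\in F$. Here larger indices are quantified first, and for the empty product ``positive'' means nonempty.

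\begin{claim}
If $\k$ is regular and an increasing union $A=\bigcup_{\a<\k}A_\a$ is $F$-large, then some $A_\a$ is $F'$-large for some $F'$ with $|F'|\ge|F|-1$.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix the coordinates outside $F$ so as to witness largeness. Let $F_-=\{m\in F\mid|X_m|<\k\}$ and $F_+=\{m\in F\mid\k_m>\k\}$. At most one element of $F$ is in neither set, and it lies between them. For positively many $u\in\prod_{m\in F_+}X_m$, there is a value $v(u)$ of this middle coordinate (if any) such that the section of $A$ at $(u,v(u))$ is positive. That section has size less than $\k$, so it equals the corresponding section of some $A_{\a(u)}$. If $F_+\ne\emptyset$, the product ideal over $F_+$ is $\k_{\min F_+}$-complete, and there are fewer than $\k_{\min F_+}$ possible pairs $(v(u),\a(u))$. So in any case this pair is constant on a positive set, and $F'=F_-\cup F_+$ works.
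\end{proof}

Let $Y$ be a discrete space containing the set $X^n$. We show by induction on $k$ that if $h\in\Bs_k(X^n,Y)$, then $A=\{x\mid h(x)=x\}$ is not $F$-large for $|F|>k$. For $k=0$, the set $A$ is discrete, hence so are its sections. If $h=\lim_{\a<\k}h_\a$, then $A$ is the increasing union of the sets $\{x\mid\forall\b\ge\a\ (h_\b(x)=x)\}$, and the Claim applies. As $X^n$ is $\{0,\dots,n\}$-large, the inclusion map is not in $\Bs_n(X^n,Y)$.

Now let $X$ be the topological sum of the spaces $X^n$, and let $Y$ be the same set with the discrete topology. The identity map is not in $\Bs_{<\o}(X,Y)$. It is in $\M_2(X,Y)$ because $|X|\le\l$.
\end{proof}

\section{The role of spherical completeness}

In this section $\l$ is regular, and we show that condition (3) of Theorem~\ref{thm:B} is necessary. Let $L=\pre{<\l}2$, regarded as a discrete alphabet of size $\l$, and let $W=\pre\l L$. The first lemma is a uniform, boldface version of the jump inversion of Friedberg and MacIntyre \cite{Fri,Mac}.

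\begin{lemma}\label{lem:jump}
Let $\xi<\l^+$ be limit. Put $\zeta=\xi$ if $\cof(\xi)=\l$, and $\zeta=\xi+1$ otherwise. There are $\widehat X\in\metr$ and $\pi\in\M_\zeta(\widehat X,W)$ with the following property. For all sets $B_i\in\Pg{<\xi}(\widehat X)$, $i<\l$, there is $\sigma\colon W\to\widehat X$ such that $\pi\circ\sigma$ is the identity and, for each $i$, there is $j<\l$ such that the truth of $\sigma(z)\in B_i$ depends only on $z\res j$.
\end{lemma}

\begin{proof}
Let $C=\pre\l2$. View $c\in C$ as a family $(c_{i,\eta})_{i<\l,\,1\le\eta<\xi}$ of elements of $C$, each depending continuously on $c$. Let $U_\eta$ be universal for $\Pg\eta(C\times W)$. Fix a presentation $(A_j)_{j<\l}$ on $C\times W$, with ranks below $\xi$ and with the rectangles $\Nb_a\times\Nb_b$ as basic sets, which lists all the sets
\[
\{(c,w)\mid(c_{i,\eta},(c,w))\in U_\eta\}.
\]
Given any sets $B_i\in\Pg{<\xi}(C\times W)$, $i<\l$, there is then a $c$ such that
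\begin{equation}\label{eq:code}
\text{for every $i$ there is $j$ with }(B_i)_c=(A_j)_c.\tag{$**$}
\end{equation}
Indeed, if $B_i\in\Pg{\eta_i}$ with $1\le\eta_i<\xi$, let $c_{i,\eta_i}$ be a $U_{\eta_i}$-code for $B_i$.

For $c\in C$ and $s\in\pre{<\l}L$, we define a forcing relation by recursion on rank.
\begin{itemize}[leftmargin=2pc]
\item Let $\rho(j)=0$, say $A_j=\Nb_a\times\Nb_b$. Then $s\Vdash_cj$ if $a\subset c$ and $b\subseteq s$. We say that $s$ \emph{$c$-decides} $j$ if $\lh(s)\ge\lh(b)$.
\item Let $\rho(j)>0$. Then $s\Vdash_cj$ if there are no $t\supseteq s$ and $k\in I_j$ with $t\Vdash_ck$. We say that $s$ \emph{$c$-decides} $j$ if $s\Vdash_cj$, or $s\Vdash_ck$ for some $k\in I_j$.
\end{itemize}
Forcing is preserved under extensions, and every $s$ has an extension which $c$-decides $j$. Let $e^c_j(s)$ be the first such extension in a fixed enumeration of $\pre{<\l}L$ of order type $\l$.

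Suppose that every $j$ is $c$-decided by an initial segment of $w\in W$. Induction on rank shows that $(c,w)\in A_j$ if and only if $s\Vdash_cj$ for some $s\subset w$. In particular, any initial segment of $w$ which $c$-decides $j$ determines whether $(c,w)\in A_j$.

Another induction on rank gives $\{c\mid s\Vdash_cj\}\in\Pg{\rho(j)}$. By Fact~\ref{fact}(2), it follows that $\{c\mid e^c_j(s)=t\}\in\Dg{\rho(j)+1}$ for all $s$ and $t$.

For $p\in\pre{\le\l}L$, define $w^c(p)$ by
\[
w^c(\emptyset)=\emptyset,\qquad w^c(p\conc\ell)=e^c_{\lh(p)}(w^c(p))\conc\ell\quad(\ell\in L),
\]
taking unions at limit lengths. For $z\in W$ we have $w^c(z)\in W$, and $w^c(p)\subseteq w^c(z)$ if and only if $p\subseteq z$. Moreover, $j$ is $c$-decided by $e^c_j(w^c(z\res j))\subset w^c(z)$. So for fixed $c$, the truth of $(c,w^c(z))\in A_j$ depends only on $z\res j$. Put
\[
\widehat X=\{(c,w^c(z))\mid c\in C,\ z\in W\},\qquad\pi(c,w^c(z))=z.
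\]

Fix $p,s\in\pre{<\l}L$. There are at most $\l$ possibilities for the sequence $(w^c(p\res j))_{j\le\lh(p)}$. Hence $K_{p,s}=\{c\mid w^c(p)=s\}$ is a union of at most $\l$ sets, each an intersection of fewer than $\l$ sets of the form $\{c\mid e^c_j(s')=t\}$. Such an intersection is in $\Pg\xi$, and it is in $\Pg{<\xi}$ if $\cof(\xi)=\l$. Thus $K_{p,s}\in\Sg\zeta$, and
\[
\pi^{-1}(\Nb_p)=\widehat X\cap\bigcup\nolimits_s(K_{p,s}\times\Nb_s)\in\Sg\zeta(\widehat X).
\]
Finally, given the sets $B_i$, extend them to $\Pg{<\xi}$-subsets of $C\times W$, take $c$ as in \eqref{eq:code}, and let $\sigma(z)=(c,w^c(z))$.
\end{proof}

For $Y\subseteq\pre\l2$, let $Z_Y$ be the set of those $z\in W$ such that $z(\a)\to y$ for some $y\in Y$. Denote this $y$ by $\Lambda(z)$. Then $\Lambda\in\M_2(Z_Y,Y)$, because $t\subset\Lambda(z)$ if and only if $t\subseteq z(\a)$ for all large $\a$.

The next proof combines a locking argument in the style of \cite{BB} with the construction of a tree from a strategy in the strong Choquet game, as in \cite{AMRS}.

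\begin{lemma}\label{lem:lock}
Let $Y\subseteq\pre\l2$ be nonempty, and suppose that $\Lambda=\lim_{\a<\l}g_\a$ with $g_\a\colon Z_Y\to Y$. Suppose also that for each $\a$ there is $b(\a)<\l$ such that $g_\a(z)\res\a$ depends only on $z\res b(\a)$. Then $Y$ is spherically completable.
\end{lemma}

\begin{proof}
A \emph{condition} is a pair $(p,t)\in\pre{<\l}L\times\tr_Y$. Let $[p,t]$ be the set of $z\in Z_Y$ such that $p\subset z$ and $t\subseteq z(\a)$ for all $\a\ge\lh(p)$. This set is nonempty, since we can continue $p$ with longer and longer initial segments of $y_t$. Write $(q,u)\le(p,t)$ if $p\subseteq q$, $t\subseteq u$, and $t\subseteq q(\a)$ whenever $\lh(p)\le\a<\lh(q)$. This relation is transitive, and it implies $[q,u]\subseteq[p,t]$. Say that $(q,u)$ \emph{locks} $t$ if $\lh(q)\ge\lh(t)$, and $t\subset g_\a(z)$ for all $z\in[q,u]$ and all $\a\ge\lh(q)$.

\begin{claim}
For every condition $(p,t)$ and every $y\in Y\cap\Nb_t$, there is $(q,u)\le(p,t)$ which locks $t$ and satisfies $t\subsetneq u\subset y$.
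\end{claim}

\begin{proof}[Proof of the Claim]
Suppose not. Let $u_i=y\res(\lh(t)+1+i)$. We construct a decreasing sequence $(q_i,u_i)_{i<\l}$ below $(p,t)$. Let $q_0$ be $p$ followed by $\lh(t)$ copies of the letter $t$, and take unions at limits. Since $(q_i,u_i)$ does not lock $t$, there are $z\in[q_i,u_i]$ and $\a_i\ge\lh(q_i)\ge\lh(t)$ with $t\not\subset g_{\a_i}(z)$. Let $q_{i+1}$ be an initial segment of $z$ of length greater than $\a_i$ and $b(\a_i)$.

Then $z^*=\bigcup_iq_i$ belongs to $Z_Y$, and $\Lambda(z^*)=y$. But $t\not\subset g_{\a_i}(z^*)$ for all $i$, and the $\a_i$ are unbounded. This contradicts $\lim_\a g_\a(z^*)=y$.
\end{proof}

We construct a ${<}\l$-closed tree $S\subseteq\pre{<\l}L$ and conditions $(p_\tau,t_\tau)$, for $\tau\in S$, decreasing along its branches. At the root we put $(\emptyset,\emptyset)$. Given $\tau\in S$, consider the $\subseteq$-minimal nodes $u\supsetneq t_\tau$ for which some condition $(q,u)\le(p_\tau,t_\tau)$ locks $t_\tau$. For each of them, put $\tau\conc u$ into $S$ and assign such a $(q,u)$ to it. By the Claim, the corresponding sets $Y\cap\Nb_u$ partition $Y\cap\Nb_{t_\tau}$.

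Now let $\tau$ have limit length $\delta<\l$, with all its proper initial segments in $S$. Write $(p_i,t_i)$ for the condition at $\tau\res i$, and let $p=\bigcup_{i<\delta}p_i$ and $t=\bigcup_{i<\delta}t_i$. We must check that $t\in\tr_Y$. Put $\a=\lh(p)$, so that $\a\ge\lh(t)$, and let $q$ be $p$ followed by $b(\a)$ copies of the letter $t$. For $i<\delta$, choose $z^i\in[q,t_{i+1}]\subseteq[p_{i+1},t_{i+1}]$. By locking, $t_i\subseteq g_\a(z^i)\res\a$. The latter node does not depend on $i$, because all the $z^i$ extend $q$. Therefore $t\subset g_\a(z^0)\in Y$. So we can put $\tau$ into $S$ and assign $(p,t)$ to it.

Each $y\in Y$ determines a unique branch $e(y)$ of $S$ such that $t_{e(y)\res i}\subset y$ for all $i<\l$. For $\tau\in S$, we have $e^{-1}(\Nb_\tau)=Y\cap\Nb_{t_\tau}\ne\emptyset$ and $\lh(t_\tau)\ge\lh(\tau)$. Hence $e$ is a topological embedding of $Y$ into $W\cong\pre\l\l$, and the tree of its range is $S$.
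\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:seq} and Proposition~\ref{prop:diag}, only the necessity of (3) remains. Let $\l$ be regular, let $\zeta$ be critical, and suppose that $\M_{\zeta+1}(X,Y)\subseteq\Bs_\zeta(X,Y)$ for all $X\in\metr$ or, equivalently, for all $X\subseteq\pre\l2$. We may assume $Y\subseteq\pre\l2$. Let $\xi$ be the limit ordinal with $\zeta\in\{\xi,\xi+1\}$. Take $\pi$ from Lemma~\ref{lem:jump}, and put $X=\pi^{-1}(Z_Y)$ and $f=\Lambda\circ\pi\colon X\to Y$. Then $f\in\M_{\zeta+1}(X,Y)$, so $f\in\Bs_\zeta(X,Y)$.

Call $h\colon X\to Y$ \emph{narrow} if, for each $k<\l$, there are fewer than $\l$ sets in $\Pg{<\xi}(X)$ such that $h(x)(k)$ is determined by the membership of $x$ in these sets. Functions in $\M_{<\xi}$ are narrow, and so are limits of length less than $\l$ of narrow functions. If $\xi$ is short, then $\M_{<\xi}$ is closed under $\l$-limits by Lemma~\ref{lem:upper}(2). Hence all functions in $\Bs_{<\zeta}(X,Y)$ are narrow. It follows that $f=\lim_{\a<\l}f_\a$ with each $f_\a$ narrow. (If $f$ is a shorter limit of such functions, take $f_\a=f$.)

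Altogether, at most $\l$ sets witness that the $f_\a$ are narrow. Extend them to $\Pg{<\xi}$-subsets of $\widehat X$, and let $\sigma$ be given by Lemma~\ref{lem:jump}. On $Z_Y$, the functions $g_\a=f_\a\circ\sigma$ converge to $\Lambda$. The node $g_\a(z)\res\a$ is determined by the membership of $\sigma(z)$ in fewer than $\l$ of the chosen sets. By regularity, it depends only on $z\res b(\a)$ for some $b(\a)<\l$. By Lemma~\ref{lem:lock}, $Y$ is spherically completable.
\end{proof}

\begin{corollary}\label{cor:optimal}
Let $\l$ be regular and $Y\in\metr$. The conclusion of Theorem~\ref{thm:MRP} holds for all $X$ and $\xi$ if and only if $Y$ is spherically completable. It fails for some closed $Y\subseteq\pre\l2$.
\end{corollary}

\begin{proof}
Let $Y$ be spherically completable, and argue by induction on $\xi$. If $\xi>0$ is not short, Lemmas~\ref{lem:factor}(2) and~\ref{lem:guess}(3) express each member of $\M_{\xi+1}$ as a $\l$-limit of functions in $\bigcup_{\eta<\xi}\M_{\eta+1}$, and Lemma~\ref{lem:upper}(1) gives the other inclusion. The inductive step at short levels is \cite[Theorem 6.11]{MRP}, which holds for every $Y$. Conversely, the conclusion of Theorem~\ref{thm:MRP} gives $\M_{\l+1}=\llim\l\M_{<\l}\subseteq\Bs_\l$, and Theorem~\ref{thm:B} applies at the critical level $\l$.

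Now let $Y$ be the closed set of those $y\in\pre\l2$ with finitely many $1$'s. The sets $\{y\in Y\mid y\text{ has at least $n$ ones}\}$ are dense and open in $Y$, and their intersection is empty. This cannot happen in a space whose tree is ${<}\l$-closed.
\end{proof}

\section{Final remarks and open questions}

We spell out the answers to the questions in \cite[Section 8]{MRP}.

Question 8.1 has three parts. The first asks whether sequential limits generate the Borel functions for regular $\l$. They do, for every $\l$, by Theorem~\ref{thm:C}. The second asks whether, for short $\xi$, the class $\M_{\xi+1}$ consists of the $\l$-limits of restricted $\cof(\xi)$-limits of functions in $\M_{<\xi}$. It does not when $X=\pre\l2$ and $Y=2$: the restricted limits lie in $\M_\xi$ by \cite[Lemma 6.10]{MRP}, and this class is closed under $\l$-limits by Proposition~\ref{prop:short}(2). The third asks whether the unrestricted double limits include $\M_{\xi+1}$. They do, by Theorem~\ref{thm:double}.

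Question 8.3 asks whether $\Fin_\l$-limits generate the Borel functions, and whether $\M_{\xi+1}=\llim{\Fin_\l}\M_{<\xi}$ for limit $\xi$. The equality holds for all $X,Y\in\metr$ by Theorem~\ref{thm:fin}. The first part holds under the hypotheses of Theorem~\ref{thm:A}; for $\mu=\o$ some hypothesis is needed, as $X=\RR$ and $Y=2$ show. Question 8.4 asks for the same equality with a directed set $\widehat{\Fin}_\l$ of size $\l$. It holds too, because $\widehat{\Fin}_\l$ has an order-preserving map onto $\Fin_\l$ \cite[Lemma 4.7]{MRP}.

We leave two problems open. Theorem~\ref{thm:C} identifies the directed sets which generate the Borel functions, but not those which do so level by level.

\begin{question}
Suppose that $|D|\le\l$ and that Theorem~\ref{thm:A} holds with $D$ in place of $\Fin_\l$. Must $D$ be Tukey equivalent to $\Fin_\l$?
\end{question}

For singular $\l$, Proposition~\ref{prop:lag} shows that the sequential hierarchy lags infinitely far behind the Borel one.

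\begin{question}
Let $\l$ be singular. What is the least $\eta$ such that $\M_2(X,Y)\subseteq\Bs_{<\eta}(X,Y)$ for all $X,Y\subseteq\pre\mu\l$?
\end{question}

\end{document}
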